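# Reentrant and Whirling Hexagons between Poorly Conducting Plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations of non-Boussinesq convection have shown that hexagons can lose and regain stability, and that with rotation they can start to whirl subcritically. We derive these phenomena analytically from the Navier–Stokes equations for rigid plates with small Biot number $B$. Reentrance then occurs arbitrarily close to onset, and its stability limits follow in closed form for every Prandtl number. It requires $Pr>2/3$ for perturbations on the hexagonal lattice and $Pr>198/61$ if all side-band perturbations are admitted. Stable reentrant hexagons always have a wavenumber below the critical one. With slow rotation we locate the point at which the Hopf bifurcation turns subcritical. For fast whirling we obtain the finite-amplitude branch in terms of hypergeometric functions, including stable whirling in a regime without any Hopf bifurcation.

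## 1 Introduction

In Rayleigh–Bénard convection a temperature dependence of the fluid parameters selects hexagons at onset. In the classical cubic theory they become unstable at a larger Rayleigh number and remain so [1]. Experiments have nevertheless found hexagons far from onset [2,3], and Galerkin computations show that even Boussinesq hexagons can be stable there [4].

Madruga, Riecke and Pesch [5,6] computed the stability limits for water between isothermal plates. The hexagons regain stability in the strongly nonlinear regime, they do so with low wavenumbers, and the two limits merge when the non-Boussinesq effects are strong enough. An amplitude equation whose quadratic coefficient grows with the Rayleigh number also gives reentrance, but this growth was found not to be the main cause [6]. Later work has treated general temperature dependences [7] and fifth-order model equations [8].

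Rotation turns the instability into a Hopf bifurcation to whirling hexagons, which is always supercritical in the cubic theory [9–11]. In Navier–Stokes computations it can be subcritical, and whirling can persist where the steady hexagons are never unstable [5,12,13]. To our knowledge neither these results nor the reentrance have been derived analytically from the fluid equations.

Poorly conducting plates make such a derivation possible. The cells are then wide and obey a planform equation [14–16], which has been extended to include mean flow [17] and rotation [18]. On the hexagonal lattice its cubic self- and cross-coupling coefficients coincide. Knobloch [19] studied degenerate cases of this equation, without mean flow, up to fifth order. Skeldon and Silber [20] added perturbations at other angles at cubic order. Reentrance cannot be obtained from the planform equation alone, because the instability of the hexagons is caused by a term of the next order in the wavenumber.

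Here we compute that term and balance it against the fifth-order terms. The reduction is a systematic expansion for $B\to0$. We give the order of the neglected terms, but no rigorous bounds on them. Section 2 contains the basic equations and Section 3 the amplitude equations. Section 4 gives the amplitude stability limits (17) and the complete side-band criterion (18). Section 5 treats the Hopf bifurcation (27) and the whirling branch (31), and Section 6 concludes.

## 2 Basic equations

We use the equations of [5] with the two non-Boussinesq effects that dominate in water: the quadratic temperature dependence of the density ($\gamma_1$) and the variation of the viscosity ($\gamma_2$). With the deviation $\theta$ from the conductive profile measured in units of the conductive temperature difference,

$$\begin{aligned}
Pr^{-1}(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)&=-\nabla p+R[1+\gamma_1(\theta-2z)]\theta\,\mathbf e_z+\nabla\cdot[\nu(\nabla\mathbf v+\nabla\mathbf v^T)]+2\Omega\,\mathbf v\times\mathbf e_z,\\
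\partial_t\theta+\mathbf v\cdot\nabla\theta&=\nabla^2\theta+v_z,\qquad\nabla\cdot\mathbf v=0,\qquad\nu=1+\gamma_2(\theta-z).
\end{aligned}\tag{1}$$

At $z=\pm\frac12$ we impose $\mathbf v=0$ and $\partial_z\theta\pm B\theta=0$. For small $B$ the threshold $R_c$ is close to 720, and the critical wavenumber $q_c$ is close to $k=(2B/d)^{1/4}$ with $d=17/462$ [14,15]. We keep $Pr$ fixed and take

$$\epsilon\equiv(R-R_c)/R_c=O(k^4),\qquad\gamma_{1,2}=O(k^5),\qquad\Omega=O(k^2).\tag{2}$$

From now on $\nabla$ is the horizontal gradient, $\langle\cdot\rangle$ the depth average, and $J(f,h)=f_xh_y-f_yh_x$. To leading order in the gradients of $f=\langle\theta\rangle$, Eq. (1) gives

$$\mathbf v_\perp=W'\nabla f+2\Omega(Z-z)\,\mathbf e_z\times\nabla f,\quad v_z=-W\nabla^2f,\quad\partial_z\theta=W|\nabla f|^2+(Z-z)\nabla^2f,\tag{3}$$

with $W=30(z^2-\frac14)^2$ and $Z=\int_0^zW\,dz$. We need the averages

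$$\langle W\rangle=1,\quad\langle W^2\rangle=\tfrac{10}7,\quad\langle Z^2\rangle=\tfrac{131}{924},\quad\langle zZ\rangle=\tfrac3{28},\quad\langle WZ(z-Z)\rangle=-\tfrac9{308}.$$

At the next order one solves $V''''=h$ for odd $h$, with $V=V'=0$ at the plates. Then $V''$ is the odd second antiderivative of $h$ with its component along $z$ removed. We expand it in the Legendre basis

$$E_1=\frac{P_3(2z)}{792},\quad E_2=-\frac{P_5(2z)}{6552},\quad E_3=\frac{P_7(2z)}{24024},\qquad720\langle E_i^2\rangle=\frac{(5915,\,55,\,3)}{6006^2}.$$

Up to linear functions, the required profiles have the components

$$\iint Z=(10,5,1),\qquad\frac1{1440}\int W'^2=(1,11,10),\qquad\frac1{1440}\int WW''=\tfrac12(7,23,15).\tag{4}$$

The averaged heat equation reads

$$\partial_tf=\nabla^2f+\langle v_z\rangle-\nabla\cdot\langle\mathbf v_\perp\theta\rangle-2Bf+\dots$$

Its linear part is $-2Bf-(R/720-1)\nabla^2f-d\nabla^4f$. The local ratio of buoyancy to viscosity is multiplied by $1+\Gamma f$, where

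$$\Gamma=2\gamma_1-\gamma_2,$$

which adds $-\Gamma\nabla\cdot(f\nabla f)$. By up-down reflection we may take $\Gamma>0$.

The heat flux carried by (3) adds $\frac{10}7\nabla\cdot(|\nabla f|^2\nabla f)$. Its rotational part acts like advection with the stream function $-\frac{16}{231}\Omega|\nabla f|^2$.

The mean flow follows from the equation for the vertical vorticity,

$$\omega_z''=-Pr^{-1}WW''J(\nabla^2f,f)-2\Omega v_z'+\dots$$

Here and in (5) and (7) the dots denote multiples of $\Omega\nabla\cdot(\nabla^2f\nabla f)$, which will drop out. Only the odd part of $v_z$ contributes to $\langle\omega_z\rangle$. Its relevant part obeys $v_z''''=-[720Z+(W'^2)'/(2Pr)]\nabla^2|\nabla f|^2$. Averaging against $\frac12(z^2-\frac14)$, and using (4) with $\langle zv_z\rangle=\langle z^3v_z''\rangle/6$, we find

$$\langle\omega_z\rangle=-\frac{15}{7Pr}J(\nabla^2f,f)-\frac{10+Pr^{-1}}{462}\,\Omega\nabla^2|\nabla f|^2+\dots\tag{5}$$

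We now measure lengths in units of $1/k$ and time in units of $1/(2B)$, and put $f=(7d/10)^{1/2}F$. This yields

$$\dot F=-(1+\nabla^2)^2F-\mu\nabla^2F+\nabla\cdot(|\nabla F|^2\nabla F)-\tfrac\gamma2\nabla^2F^2-J(\Psi,F)+O(k^2),\tag{6}$$

$$\nabla^2\Psi=-gJ(\nabla^2F,F)-\tfrac{\chi}{\sqrt3}\nabla^2|\nabla F|^2+\dots,\tag{7}$$

$$\mu=\frac{\epsilon}{dk^2},\qquad\gamma=\sqrt{\frac7{10d}}\,\frac{\Gamma}{k^2},\qquad g=\frac3{2Pr},\qquad\chi=\frac{\sqrt3\,(42+Pr^{-1})}{660}\,\Omega.$$

These equations are of the type derived in [14–18]. For $\gamma_{1,2}=0$ the remainder in (6) is odd in $F$.

## 3 Amplitude equations

Let $\mathbf n_{1,2,3}$ be unit vectors at $0^\circ$, $120^\circ$ and $240^\circ$. We write

$$F=\sum_jA_je^{i\mathbf n_j\cdot\mathbf x}+c.c.+\dots,\qquad x_j=|A_j|^2,\qquad S=\sum_jx_j,\qquad\Pi=A_1A_2A_3.$$

By (2), $A_j=O(k)$, $\mu,\chi=O(k^2)$ and $\gamma=O(k^3)$. The local cubic term in (6) has the Fourier components

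$$N_{\mathbf K}=\sum_{\mathbf p+\mathbf p'+\mathbf p''=\mathbf K}(\mathbf p\cdot\mathbf p')(\mathbf p''\cdot\mathbf K)F_{\mathbf p}F_{\mathbf p'}F_{\mathbf p''}.\tag{8}$$

The self-coupling is therefore 3, and the coupling at an angle $\vartheta$ is $2+4\cos^2\vartheta$, which is again 3 at $120^\circ$. Hence $\dot A_j=(\mu-3S)A_j+O(k^5)$. The amplitudes relax at the rate $2\mu$ to the sphere

$$S=3a^2,\qquad a^2=\mu/9=\epsilon/(9dk^2).\tag{9}$$

The slower motion on this sphere is set by the terms of order $k^5$, which we now collect.

The quadratic term gives $\gamma A_2^*A_3^*$. The stream function $-\chi|\nabla F|^2/\sqrt3$ gives $\chi(x_2-x_3)A_1$. Since $\nabla^2F=-F$ at leading order, the terms omitted in (7) produce $\Psi\propto F^2$, which does not advect $F$.

The quintic terms arise from the harmonics $F_{\mathbf K}=N_{\mathbf K}/(K^2-1)^2$. From (8),

$$N_{3\mathbf n_1}=3A_1^3,\quad N_{2\mathbf n_1-\mathbf n_2}=\tfrac92A_1^2A_2^*,\quad N_{2\mathbf n_1}=0,\quad N_{\mathbf n_1-\mathbf n_3}=-\tfrac32(A_1^2A_2+A_3^{*2}A_2^*).$$

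The term (8) is variational. The feedback of the harmonics through it is therefore $\partial U/\partial A_1^*$, with

$$U=\frac12\sum_{K\neq1}\frac{|N_{\mathbf K}|^2}{(K^2-1)^2}=\frac9{64}\Big[S^3+5S\sum_{i<j}x_ix_j-21|\Pi|^2+24\,\mathrm{Re}\,\Pi^2\Big].\tag{10}$$

The harmonics also drive a mean flow. With $Y=(1+\nabla^2)F$,

$$\Psi_{\mathbf K}=-\frac g{K^2}\sum_{\mathbf p}(\mathbf K\times\mathbf p)Y_{\mathbf K-\mathbf p}F_{\mathbf p},\qquad-J(\Psi,F)_{\mathbf K}=\sum_{\mathbf p}(\mathbf K\times\mathbf p)\Psi_{\mathbf K-\mathbf p}F_{\mathbf p}.\tag{11}$$

This gives

$$\Psi_{\mathbf n_1-\mathbf n_2}=-\tfrac{\sqrt3}8g(x_1-x_2)A_1A_2^*,\qquad\Psi_{\mathbf n_1+\mathbf n_2}=-\tfrac{3\sqrt3}8g(x_1-x_2)A_1A_2,$$

and contributes $\frac38g\sum_l(x_1-x_l)x_lA_1$.

We turn to the remainder in (6). Its linear part is absorbed by referring $\epsilon$ and the wavenumber to the exact threshold, and its quintic part is $O(k^7)$. Its cubic part is $O(k^5)$ and splits the two coupling coefficients. We compute the splitting directly from (1) with $\gamma_{1,2}=\Omega=0$, following Schlüter, Lortz and Busse [21]. Related inertial corrections for rolls and squares were considered in [22].

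Let $X_{\mathbf p}$ be the critical mode $(\mathbf v,\theta)$ with wavevector $\mathbf p$, $L$ the linear operator, and $\mathcal N(X,X')$ the advection of $X'$ by $X$. Take the volume average of $\mathbf v\cdot\mathbf v'/R+\theta\theta'$ as the scalar product. Then $L$ is symmetric, and $(X'',\mathcal N(X,X'))$ is antisymmetric in $X'$ and $X''$.

Two critical modes force a second-order field $-L^{-1}n$, where $n=\frac12[\mathcal N(X_{\mathbf p},X_{\mathbf p'})+\mathcal N(X_{\mathbf p'},X_{\mathbf p})]$. This field is poloidal, with $v_z$ and $\theta$ odd in $z$. Advection by it does not couple two critical modes: that matrix element is antisymmetric in the two modes, but is unchanged by the reflection that exchanges them. Thus only

$$G(c)=(n^*,-L^{-1}n),\qquad c=\cos\angle(\mathbf p,\mathbf p'),$$

enters. The self-coupling is $2G(-1)+G(1)$ and the cross-coupling is $2G(-1)+2G(\frac12)+2G(-\frac12)$.

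On odd fields $-L$ is positive, so $G$ is the maximum of $2\,\mathrm{Re}(X^*,n)+(X^*,LX)$. We insert $\theta=k^2\tau(z)$ and $\mathbf v=k^2(i\mathbf KV',K^2V)$, where $\mathbf K=\mathbf p+\mathbf p'$ and $K^2=2(1+c)k^2$. Let $\tilde W=W+O(k^2)$ and $\tilde\Theta=1+O(k^2)$ be the exact linear profiles, for which $\tilde\Theta'=k^2(z-Z)+O(k^4)$. Up to $O(k^4)$,

$$\frac{G}{k^4}=\max_{\tau,V}\Big\langle2c\tilde W'\tilde\Theta\tau-\tau'^2-2k^2W(z-Z)\tau+K^2\Big[2V\tau-\tau^2-\frac{V''^2}{720}+\frac{V(WW''-cW'^2)'}{720\,Pr}\Big]\Big\rangle.$$

The first two terms give $\tau=-cZ+O(k^2)$ and a value exactly proportional to $c^2$, which cancels in the splitting. The other terms can be evaluated with $\tau=-cZ$. After maximizing over $V$ they give

$$k^2\Big[-\tfrac9{154}c+2(1+c)\big(h(c)-\tfrac{131}{924}c^2\big)\Big].$$

Here $h(c)=720\langle E^2\rangle$ and, by (4),

$$E=\frac{(7,23,15)}{2Pr}-c\Big[(10,5,1)+\frac{(1,11,10)}{Pr}\Big].$$

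The cross-coupling therefore exceeds the self-coupling by $\hat\kappa k^6$, with

$$\hat\kappa=\tfrac{79}{231}+6h(\tfrac12)+2h(-\tfrac12)-4h(1)=\frac{2166}{7007}+\frac{115}{7007\,Pr}+\frac{45}{4004\,Pr^2}>0.\tag{12}$$

In the units of (6) this adds $-\kappa(x_2+x_3)A_1$, where $\kappa=\frac7{10}\hat\kappa k^2$.

Altogether, with relative corrections of order $k^2$,

$$\dot A_1=\Big[\Lambda+\xi x_1+\chi(x_2-x_3)-\tfrac{189}{64}x_2x_3\Big]A_1+\gamma A_2^*A_3^*+\tfrac{27}8A_1^*A_2^{*2}A_3^{*2},\tag{13}$$

$$\xi=\kappa-\tfrac{27}{64}\big(5-4Pr^{-1}\big)a^2.$$

The other two equations follow by cyclic permutation. The real quantity $\Lambda$ is common to all three and enforces (9).

## 4 Reentrant hexagons

We first set $\Omega=0$ and perturb the hexagons as $A_j=a(1+r_j+i\phi_j)$. According to (13), amplitude perturbations with $\sum r_j=0$ obey $\dot r_j=-2ur_j$. The phases obey $\dot\phi_j=-w\Phi$, where $\Phi=\sum\phi_j$. The rates are

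$$u=\gamma a-\kappa a^2+ba^4,\qquad b=\tfrac{27}{32}\big(3-2Pr^{-1}\big),\tag{14}$$

$$w=\gamma a+\tfrac{27}4a^4>0.\tag{15}$$

For $Pr\le2/3$ the hexagons lose stability once and do not regain it in the range (2). For $Pr>2/3$ we define

$$\epsilon_0=\frac{63\,\hat\kappa}{5\,b}B,\qquad\Gamma_m=\frac7{15}\sqrt{\frac{d\,\hat\kappa^3}{3b}}\;\Big(\frac{2B}d\Big)^{5/4}.\tag{16}$$

The condition $u>0$ for amplitude stability then becomes

$$\frac{\Gamma}{\Gamma_m}>\frac{3\sqrt3}2\sqrt{\frac\epsilon{\epsilon_0}}\Big(1-\frac\epsilon{\epsilon_0}\Big).\tag{17}$$

For every $0<\Gamma<\Gamma_m$ the hexagons are thus stable near onset, unstable in an interval $\epsilon_-<\epsilon<\epsilon_+$, and stable again above it. As $\Gamma$ grows, $\epsilon_-$ rises from 0 and $\epsilon_+$ falls from $\epsilon_0$. The two limits merge at $\epsilon_0/3$ when $\Gamma=\Gamma_m$. This is the shape of the phase diagram computed in [5]. For $Pr=6$, Eq. (16) gives $\epsilon_0\approx1.75B$ and $\Gamma_m\approx0.89B^{5/4}$.

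In an unbounded layer all Floquet wavevectors $\mathbf Q$ have to be considered. We will show that, marginal cases aside, linearly stable hexagons exist if and only if

$$u>0\qquad\text{and}\qquad\gamma>\zeta a^3,\qquad\zeta=\tfrac54+9Pr^{-1}.\tag{18}$$

Let the hexagons have the wavenumber $q$, with $(q/q_c)^2=1+\Delta$ and $\Delta=O(k^2)$. We write

$$\psi_j=r_j+i\phi_j,\qquad\partial_j=\mathbf n_j\cdot\nabla,\qquad\eta_j=(2i\partial_j+\nabla^2)\psi_j.$$

Let $c_j$ and $s_j$ be the cosine and sine of the angle from $\mathbf Q$ to $\mathbf n_j$, and $Q_j=Qc_j$.

Linearizing (8), we find that a Fourier mode $\mathbf K$ has the diagonal growth rate

$$(\mu-12a^2)K^2-(K^2-1)^2=-3a^2K^2-(K^2-1)^2.\tag{19}$$

The mode $\mathbf n_j+\mathbf Q$ is driven by $-\mathbf n_j+\mathbf Q$ with the coefficient $-a^2(3-Q^2-2Q_j^2)$. For $l\ne j$, to first order in $Q$, it is driven by $\mathbf n_l+\mathbf Q$ with $-3a^2$ and by $-\mathbf n_l+\mathbf Q$ with $-a^2[3+4(Q_j-Q_l)]$. The mean flow follows from (11), where $Y$ can be taken to have the envelopes $a\eta_j$. Including (14) and (15), we obtain for $Q\ll1$

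$$\begin{aligned}
\dot\psi_j={}&(2\Delta+3a^2-2i\partial_j-\nabla^2)\eta_j-a^2\nabla^2\psi_j^*+4ia^2\sum_l(\partial_j-\partial_l)\psi_l^*\\
&-6a^2\sum_lr_l-2ur_j-iw\Phi\\
&+ga^2\sum_{l\ne j}\big(\eta_j-\tfrac34\eta_l-\tfrac14\eta_l^*\big)+2iga^2\sum_ls_js_l\,\mathrm{Im}\,\eta_l .
\end{aligned}\tag{20}$$

The last two terms are the mean flow on the scale of the cells and on the scale $1/Q$. We have omitted terms $O(a^2Q_j^2)$, and terms $O(a^2Q^2)$ that couple different $j$. They do not contribute at leading order in any of the following three ranges.

*Long waves, $Q=O(k^2)$.* The damping $6a^2$ is fast and enforces $\sum r_j=0$ through a multiplier $\Lambda'$. With $\Delta_1=\Delta+\frac32(1+g)a^2$,

$$\begin{aligned}
\dot r_j&=4\partial_j^2r_j-2ur_j-4\Delta_1\partial_j\phi_j+4a^2\partial_j\Phi+\Lambda',\\
\dot\phi_j&=4\partial_j^2\phi_j-w\Phi+(4\Delta_1-ga^2)\partial_jr_j-a^2\sum_l(4+g-4gs_js_l)\partial_lr_l.
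\end{aligned}\tag{21}$$

For $Q\to0$ the transverse phase mode has $\phi_j\propto s_j$ and $r_j=-2\Delta_1\partial_j\phi_j/u$. Using $\sum s_j^2=\frac32$, $\sum c_j^2s_j^2=\frac38$ and $\sum c_j^3s_j=0$, we find its growth rate

$$\lambda_\perp=-Q^2\Big[1-\frac{2\Delta_1(\Delta_1+\frac54ga^2)}u\Big].\tag{22}$$

Since $u=O(k^4)$, amplitude-stable hexagons with $|\Delta|\gg k^2$ are unstable to this mode. Our restriction on $\Delta$ therefore loses no stable states.

Now assume (18), choose $\Delta_1=0$, and suppose that (21) has an eigenvalue with $\mathrm{Re}\,\lambda\ge0$ for some $Q\ne0$. Modulo constants, multiplication by $c_j^2$ has the eigenvectors $c_j$ and $s_j$, with eigenvalues $\frac34$ and $\frac14$. Hence $r_j=4a^2\partial_j\Phi/(\lambda+e)$ with $e=2u+3Q^2$. The phase equation becomes

$$(\lambda+4Q_j^2)\phi_j=-w\,\frac{\lambda+e_j}{\lambda+e}\,\Phi,\qquad e_j=2u+Q^2\Big(3-\frac{4a^4m_j}w\Big),\tag{23}$$

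where

$$m_j=gc_j^2+\sum_l(4+g-4gs_js_l)c_l^2=6+g\big(\tfrac92-14c_j^2+12c_j^4\big)\le6+\tfrac92g.$$

The second condition in (18) is equivalent to $w>(8+6g)a^4$, so all $e_j$ are positive.

At most one $Q_j$ vanishes, so $\Phi=0$ leaves only the trivial solution. If $\lambda=Q_j=0$, then (23) itself forces $\Phi=0$. In all other cases, summing (23) gives

$$\lambda+e+w\sum_j\frac{\lambda+e_j}{\lambda+4Q_j^2}=0.$$

Each fraction has a nonnegative real part and $e>0$, which is a contradiction. Thus all long waves decay.

*Intermediate waves, $k^2\ll Q\ll1$.* The terms $-(2i\partial_j+\nabla^2)\eta_j$ and $-6a^2\sum r_l$ form a negative symmetric operator. With one exception it damps all perturbations at a rate at least of order $\min(Q^2,k^2)$. This dominates the remaining terms, which are $O(k^2Q)$.

The exception is the phase of a mode nearly perpendicular to $\mathbf Q$, say $\phi_1$. It is damped at the rate $4Q_1^2+Q^4$ and can grow only if this rate is $O(k^4)$. The amplitudes of the other two modes are then slaved by $4\partial_j^2r_j+4a^2\partial_j\phi_1=0$, so that $\partial_2r_2=\partial_3r_3=-a^2\phi_1$. With $s_1s_{2,3}=-\frac12$, their feedback in (20) is $(8+6g)a^4\phi_1$. Hence

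$$\lambda=\zeta a^4-\gamma a-4Q_1^2-\big[2\Delta_1+(1+g)a^2\big]Q^2-Q^4.\tag{24}$$

If $\gamma<\zeta a^3$, this zigzag mode of a single roll component grows for $Q_1=0$ and $k^2\ll Q\ll k$, whatever the value of $\Delta$. If (18) holds and $\Delta_1=0$, it always decays.

*Short waves, $\mathbf Q$ away from the lattice.* Two points of the unit circle that differ by a lattice vector are themselves lattice points. At most one Fourier component is therefore nearly critical, and by (19) it decays (cf. [20]).

This establishes (18). Whenever it holds, the hexagons with $\Delta_1=0$, that is with

$$\frac q{q_c}=1-\Big(1+\frac3{2Pr}\Big)\frac{\epsilon}{12\,dk^2},\tag{25}$$

are linearly stable.

Two consequences concern the reentrant state. First, along the upper limit $\epsilon_+$ the ratio $\gamma/a^3$ increases from 0 to $2b$ as $\Gamma$ goes from 0 to $\Gamma_m$. Reentrance in an unbounded layer therefore occurs precisely when $2b>\zeta$, that is $Pr>198/61\approx3.25$, and

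$$\frac{3\sqrt3}2\,\frac{\zeta\sqrt b}{(b+\zeta)^{3/2}}<\frac\Gamma{\Gamma_m}<1.$$

The lower bound is 0.70 for $Pr=\infty$ and 0.96 for $Pr=6$. The reentrant interval ends at the zigzag instability (24).

Second, for $\epsilon>\epsilon_+$ we have $\kappa a>\gamma$ and thus $u<ba^4\le\frac{81}{32}a^4$. For $\Delta\ge0$ the numerator in (22) is at least $\frac92a^4$. All reentrant hexagons with $q\ge q_c$ are therefore unstable. In this limit the low wavenumber observed in [5,6] is a necessary property of the reentrant state.

## 5 Convection with rotation

For $\Omega\ne0$ we consider patterns that are periodic on the hexagonal lattice. From (13), the total phase obeys

$$\dot\Phi=-\Big(\gamma|\Pi|\sin\Phi+\tfrac{27}8|\Pi|^2\sin2\Phi\Big)\sum_jx_j^{-1},$$

so $\Phi=0$ is attracting. There we introduce the whirling amplitude $\mathcal H$ and the abbreviations

$$x_j=a^2\big(1+\mathcal He^{2\pi ij/3}+c.c.\big),\qquad\alpha=\gamma/a,\qquad\beta=\tfrac{27}{64}a^2,$$

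$$\rho^2=|\Pi|^2/a^6=1-3|\mathcal H|^2+\mathcal H^3+\mathcal H^{*3}.$$

Steady hexagons have $\rho=1$, and $\rho$ decreases as the whirling grows. Without further approximation (13) becomes

$$\frac{\dot{\mathcal H}}{2a^2}=i\sqrt3\chi(\mathcal H-\mathcal H^{*2})+\xi(\mathcal H+\mathcal H^{*2}-2|\mathcal H|^2\mathcal H)-(\alpha\rho+\beta\rho^2)\mathcal H.\tag{26}$$

Since $u=a^2(\alpha+\beta-\xi)$, the limits $u=0$ are now Hopf bifurcations with frequency $2\sqrt3|\chi|a^2$. In the normal form the terms in $\mathcal H^{*2}$ only shift the frequency. At $\xi=\alpha+\beta$ the coefficient of $|\mathcal H|^2\mathcal H$ thus has the real part

$$2a^2\big(-2\xi+\tfrac32\alpha+3\beta\big)=a^2(2\beta-\alpha).$$

For $\beta=0$ this agrees with the result of [11] in the limit of equal cubic couplings.

The bifurcation is subcritical exactly when $\gamma<\frac{27}{32}a^3$, for any $\chi\ne0$. For $Pr>2/3$ this is the part of the stability boundary on which

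$$\frac\epsilon{\epsilon_0}>\frac{3Pr-2}{4Pr-2}.\tag{27}$$

For $Pr>4/5$ the change of direction lies on the reentrance line $\epsilon_+$. For $2/3<Pr<4/5$ it lies on the lower line $\epsilon_-$. The first Hopf bifurcation then turns from supercritical to subcritical as the non-Boussinesq effects increase, which is the sequence found in [5,13].

Whirling of finite amplitude can be determined when it is fast compared with its growth, $|\chi|\gg|\xi|,\alpha,\beta$. The first term of (26) is Hamiltonian and conserves $m=1-\rho^2$. Its orbits with $0<m<1$ are closed.

Let $I_0=\oint dt$ and $I_1=\oint|\mathcal H|^2dt$ along these orbits. For any planar vector field $\mathbf G$ the divergence theorem gives

$$\frac d{dm}\oint\mathbf G\cdot\nabla m\,dt=\oint\nabla\cdot\mathbf G\,dt.$$

The field $\mathcal H$ changes $m$ at the rate $3(m-|\mathcal H|^2)$ and has divergence 2. The field $\mathcal H+\mathcal H^{*2}-2|\mathcal H|^2\mathcal H$ changes $m$ at the rate $6(1-m)|\mathcal H|^2$ and has divergence $2-8|\mathcal H|^2$. Therefore

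$$3(mI_0-I_1)'=2I_0,\qquad3(1-m)I_1'=I_0-I_1.\tag{28}$$

Eliminating $I_1$ gives $[m(1-m)I_0']'=\frac29I_0$. The solution that is regular at $m=0$ yields the period and the ratio we need,

$$I_0=\frac{\pi\,{}_2F_1(\frac13,\frac23;1;m)}{\sqrt3|\chi|a^2},\qquad\mathcal R\equiv\frac{mI_0-I_1}{2I_1}=\frac{{}_2F_1(\frac13,\frac23;2;m)}{{}_2F_1(\frac43,\frac23;2;m)}.\tag{29}$$

Averaging (26) over a period now gives

$$\dot\rho=6a^2\rho\,\frac{I_1}{I_0}\,[\Xi(\rho)-\xi],\qquad\Xi(\rho)=\Big(\frac\alpha\rho+\beta\Big)\mathcal R.\tag{30}$$

By the averaging theorem [23], each simple zero of (30) corresponds, for sufficiently fast whirling, to a hyperbolic periodic orbit with the same stability. The branch of whirling hexagons is thus

$$\kappa-\frac{27}{64}\Big(5-\frac4{Pr}\Big)a^2=\Big(\frac\gamma{a\rho}+\frac{27}{64}a^2\Big)\frac{{}_2F_1(\frac13,\frac23;2;1-\rho^2)}{{}_2F_1(\frac43,\frac23;2;1-\rho^2)}.\tag{31}$$

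This equation has at most two roots in $0<\rho<1$, counted with multiplicity. For $\xi\le0$ there are none, so let $\xi>0$. From (28),

$$\tfrac32\rho(1-\rho^2)\frac{d\mathcal R}{d\rho}=2\mathcal R^2-\rho^2(1+\mathcal R).$$

The roots are the zeros of $D=\mathcal R-\mathcal R_\xi$, where $\mathcal R_\xi=\xi\rho/(\alpha+\beta\rho)$. This difference satisfies

$$\tfrac32\rho(1-\rho^2)\frac{dD}{d\rho}=\big[2(\mathcal R+\mathcal R_\xi)-\rho^2\big]D+\frac{\rho\,C(\rho)}{(\alpha+\beta\rho)^2},$$

$$C(\rho)=2\xi^2\rho-\rho(\alpha+\beta\rho)^2-\xi\rho^2(\alpha+\beta\rho)-\tfrac32\xi\alpha(1-\rho^2).$$

The cubic $C$ has a negative leading coefficient and $C(0)<0$. It therefore has a negative root and at most two positive ones. The square bracket is positive at $\rho=1$, so the integrating factor of the equation for $D$ tends to zero there. The product of this factor with $D$ vanishes at $\rho=1$ and at every root, and its derivative is a positive multiple of $C$. Rolle's theorem gives the bound.

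As $\rho\to0$, $\mathcal R$ decays only logarithmically, so $\Xi\to\infty$. Near $\rho=1$ we have $\mathcal R=1-m/3+\dots$, so $\Xi(1)=\alpha+\beta$ and $\Xi'(1)=(2\beta-\alpha)/3$. Three cases follow for (30).

- If $u<0$, the number of roots is odd. There is exactly one whirling state, and it is stable.
- If $u>0$ and $\alpha>2\beta$, there is no whirling state. Otherwise $\Xi$ would take a value slightly above $\alpha+\beta$ three times.
- If $u>0$ and $\alpha<2\beta$, then $\min\Xi<\alpha+\beta$. There is no whirling state for $\xi<\min\Xi$, and there are exactly two for $\xi>\min\Xi$. The larger one is stable and the smaller one separates it from the steady hexagons.

At the merging point of the two Hopf lines $\alpha=2ba^2$, which is less than $2\beta$ for $2/3<Pr<4/5$. By continuity, the third case then gives two whirling states for $\Gamma$ somewhat above $\Gamma_m$ and $\epsilon$ near $\epsilon_0/3$. Stable whirling thus persists although the steady hexagons are amplitude-stable throughout the range (2), as in the computations of [5,12].

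## 6 Conclusion

Between poorly conducting plates reentrant hexagons are a weakly nonlinear phenomenon. The quadratic resonance stabilizes them near onset, the small cubic splitting (12) destabilizes them, and their spatial harmonics stabilize them again. The mean flow driven by these harmonics opposes the last effect and cancels it at $Pr=2/3$. Neither compressibility nor the growth of the non-Boussinesq coefficients with the Rayleigh number is needed.

The expansion contains no adjustable coefficients. It yields the merging of the stability limits, the low wavenumber of the reentrant state, the subcritical Hopf bifurcation, and whirling without a linear instability. It also predicts the Prandtl-number thresholds and the zigzag instability (24), which did not limit the hexagons in [5,6].

The numerical values are specific to small Biot number and slow rotation, and should not be transferred to isothermal plates at $\Omega=65$. All stability statements are local. Poorly conducting plates also support stable squares [16], which may take over in a large cell where the hexagons are unstable. We have not treated the side-band stability of the whirling hexagons, on which the defect chaos and bursts of [5,13] depend.
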